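\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\V}{\mathrm V}
\newcommand{\GEN}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}

\title[Finite groups of units for classical groups]{Higman's problem on finite groups of units has a positive answer for classical groups away from the defining characteristic}
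\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16U60, 16S34, 20C05, 20C20}

\begin{document}

\begin{abstract}
G. Higman raised the question whether every finite group $H$ of normalized units of the integral group ring $\Z G$ is isomorphic to a subgroup of the finite group $G$. For simple groups the results available concern mainly $\PSL(2,q)$. Let $G$ be a general or special linear or unitary group, a symplectic group, or a special orthogonal group of odd degree, over any finite field of characteristic $p$. We prove that $H/O_p(H)$ is always isomorphic to a subgroup of $G$. For these groups, which include simple groups of unbounded rank, we obtain a Sylow-like theorem at every prime other than $p$, a solution of the Spectrum Problem for orders coprime with $p$, and control of all composition factors of $H$. We also determine the finite simple groups having a normal complement in the normalized units of their integral group ring.
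\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $\V(\Z G)$ be the group of units of augmentation $1$ in $\Z G$. The oldest problem on the finite subgroups of $\V(\Z G)$ goes back to Higman's thesis \cite{Hig40}:

\begin{quote}
\textbf{Higman's Problem:} Is every finite subgroup of $\V(\Z G)$ isomorphic to a subgroup of $G$?
\end{quote}

The Zassenhaus Conjectures predicted, in addition, conjugacy in $\Q G$. Several much studied questions are special cases of Higman's Problem \cite{MdR19}. For cyclic subgroups it is the Spectrum Problem, and for subgroups of prime power order it asks for a Sylow-like theorem. A weaker version asks whether the composition factors of a finite subgroup are sections of $G$ \cite{HHK09}.

The answer is positive for nilpotent groups, where conjugacy also holds \cite{Wei91}. In general it is negative \cite{Her01}, and conjugacy fails even for cyclic subgroups \cite{EM18}. These counterexamples are solvable, and far less is known about simple groups. The problem has been solved for $A_5$ and $\PSL(2,7)$ \cite{DJP97,HHK09}. For $G=\PSL(2,q)$ there are results on the orders of torsion units \cite{Her07}, on subgroups of prime power order and composition factors \cite{HHK09,Mar16}, and on rational conjugacy \cite{MdRS19,EM22}. In particular, Margolis, del R\'io and Serrano proved the Zassenhaus Conjecture for units of order coprime with $2q$ \cite{MdRS19}. These arguments depend on the explicit character theory of $\PSL(2,q)$. Our main result has no restriction on the rank or on the field. As usual, $O_p(H)$ is the largest normal $p$-subgroup of $H$.

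\begin{theorem}\label{Main}
Let $q$ be a power of a prime $p$, let $n\ge2$ and let $G$ be one of the following groups:
\begin{enumerate}
\item a group with $\SL(n,q)\le G\le\GL(n,q)$;
\item a group with $\SU(n,q)\le G\le\GU(n,q)$;
\item $\Sp(n,q)$, with $n$ even;
\item $\SO(n,q)$, with $n$ and $q$ odd.
\end{enumerate}
If $H$ is a finite subgroup of $\V(\Z G)$, then $H/O_p(H)$ is isomorphic to a subgroup of $G$.
\end{theorem}

\begin{corollary}\label{Cor}
Let $G$ be as in Theorem~\ref{Main} and let $H$ be a finite subgroup of $\V(\Z G)$.
\begin{enumerate}
\item If $|H|$ is coprime with $q$, then $H$ is isomorphic to a subgroup of $G$. In particular this holds for all $r$-subgroups with $r\ne p$, and the orders coprime with $q$ of torsion elements are the same in $\V(\Z G)$ and in $G$.
\item If $H$ is simple, then it is isomorphic to a subgroup of $G$.
\item Every composition factor of $H$ is isomorphic to a section of $G$.
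\end{enumerate}
\end{corollary}

The groups covered include $\SL(n,q)$ with $\gcd(n,q-1)=1$, $\SU(n,q)$ with $\gcd(n,q+1)=1$ and $\Sp(n,2^f)$. With three small exceptions these are simple.

One way to approach Higman's Problem is to look for a normal complement of $G$ in $\V(\Z G)$, since a torsion-free one gives a positive answer. Dennis asked when normal complements, and torsion-free ones, exist \cite{Den77}. Among metabelian groups there are both positive and negative results \cite{CSW81,RS83}. We settle the first of his questions for simple groups.

\begin{theorem}\label{Complement}
A non-abelian finite simple group $G$ has a normal complement in $\V(\Z G)$ if and only if $G\cong\SL(n,q)$ for some $n$ and $q$ with $\gcd(n,q-1)=1$. In that case let $p$ be the prime dividing $q$ and let $N$ be any normal complement. Then every torsion element of $N$ is a $p$-element, and if $p=2$ then $N$ contains an involution.
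\end{theorem}

On the other hand, $\GL(2,p)$ has a torsion-free normal complement for every prime $p\ge5$ (Proposition~\ref{GL2}). So Higman's Problem has a positive answer for these groups with no restriction on $H$.

To prove Theorem~\ref{Main} we let $H$ act on the natural module of $G$. Units of $\Z G$ need not preserve the form defining $G$. We show that nevertheless the semisimplification of this $H$-module has kernel $O_p(H)$, has the right determinants and carries a new invariant form of the right kind. No character table is used. We rely on Hertweck's formula for Brauer characters \cite{Her07} and on a theorem of Wall \cite{Wal74}. The kernel is controlled by the idea behind Carlson's theorem that the variety of an indecomposable module is connected \cite{Car84}. The treatment of forms follows ideas of Quillen \cite{Qui71} and Fong \cite{Fon74}. Real representations were already used to restrict groups of units in \cite{HHK09}.

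Theorem~\ref{Main} falls short of a full solution in the following respects. We do not know whether one can replace $H/O_p(H)$ by $H$, and nothing is claimed about conjugacy in $\Q G$. The proof does not apply to quotients of $G$ by non-trivial central subgroups. For orthogonal groups of even degree and odd characteristic it gives an embedding in $\mathrm O^+(n,q)$ or $\mathrm O^-(n,q)$, without deciding which.

Section~\ref{Preliminaries} fixes the notation and states the results we quote. In Section~\ref{Modules} we study, for an arbitrary finite group, the restriction of a modular representation to a finite group of units. Theorems~\ref{Main} and \ref{Complement} are proved in Sections~\ref{ProofMain} and \ref{ProofComplement}.

\section{Preliminaries}\label{Preliminaries}

Let $G$ be a finite group. For $g\in G$ and a prime $r$ we write $g_r$ and $g_{r'}$ for the $r$-part and the $r'$-part of $g$. The partial augmentation of $a=\sum_x a_xx\in\Z G$ at $g$ is $\varepsilon_g(a)=\sum_{x\in g^G}a_x$, where $g^G$ is the conjugacy class of $g$.

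Fix a prime $p$ and an algebraic closure $k$ of $\F_p$. Brauer characters are taken with respect to a fixed isomorphism between $k^\times$ and the complex roots of unity of order coprime with $p$. The restriction of a class function $\chi$ to the $p$-regular elements is denoted by $\chi^\circ$.

Representations of $G$ are extended linearly to $\Z G$ without change of notation. Thus they restrict to every finite subgroup $H$ of $\V(\Z G)$. If a representation has ordinary or Brauer character $\psi$, then $\psi_H$ denotes the corresponding character of $H$. We extend this notation additively to virtual characters. For an ordinary character $\chi$, the determinant of the representation gives a homomorphism $\det\chi\colon\V(\Z G)\to\mathbb C^\times$. We extend this multiplicatively to virtual characters.

\begin{theorem}\label{Known}
Let $H$ be a finite subgroup of $\V(\Z G)$ and let $u\in H$.
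\begin{enumerate}
\item\label{BH} \textup{(Berman--Higman, \cite[Proposition 1.5.1]{JdR16})} If $u\ne1$, then $\varepsilon_1(u)=0$.
\item\label{Orders} \cite[Theorem 2.3]{Her07} One has $\varepsilon_g(u)=0$ unless the order of $g$ divides that of $u$.
\item\label{Brauer} \cite[Theorem 3.2]{Her07} If $u$ is $p$-regular and $\varphi$ is a virtual Brauer character of $G$, then
\[
\varphi_H(u)=\sum_{g^G}\varepsilon_g(u)\varphi(g),
\]
where the sum runs over the $p$-regular classes. In particular $(\chi^\circ)_H=(\chi_H)^\circ$ for every virtual ordinary character $\chi$.
\item\label{Wall} \textup{(Wall)} There is $g\in G$ with $\det\chi(u)=\det\chi(g)$ for every ordinary character $\chi$ of $G$.
\end{enumerate}
\end{theorem}

Part \eqref{Wall} holds because the torsion subgroup of $K_1(\Z G)$ is $\pm G/G'\times SK_1(\Z G)$, see \cite{Wal74} or \cite[Theorem 7.4]{Oli88}. The sign is $+$ since $u$ has augmentation $1$.

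We say that a bilinear form has type $+$ if it is symmetric, and type $-$ if it is alternating. Let $p$ be odd and let $X$ be a finite group. A self-dual simple $kX$-module has a non-zero invariant bilinear form, unique up to scalars. This form has one of the two types, which we also call the type of the module and of its Brauer character. For a sign $\eta$, let $B^\eta(X)$ be the group of real valued virtual Brauer characters of $X$ in which each irreducible Brauer character of type $-\eta$ has an even coefficient. Clearly
\begin{equation}\label{Hyperbolic}
B^+(X)\cap B^-(X)=\{\psi+\overline\psi:\psi\text{ is a virtual Brauer character of }X\}.
\end{equation}

\begin{theorem}\label{KnownForms}
Let $X$ be a finite group and let $p$ be odd.
\begin{enumerate}
\item\label{Lift} \cite[Section 18.4]{Ser77} If $\varphi$ is a Brauer character of $X$, then $\widetilde\varphi\colon x\mapsto\varphi(x_{p'})$ is a virtual ordinary character. This is also true for $p=2$.
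\item\label{Semi} \cite{Ser18} If a $kX$-module has a non-degenerate invariant form of type $\eta$, then its Brauer character lies in $B^\eta(X)$.
\item\label{Reduction} \cite{Ser18} If a $\mathbb CX$-module with character $\chi$ has a non-degenerate invariant form of type $\eta$, then $\chi^\circ\in B^\eta(X)$.
\end{enumerate}
\end{theorem}

In both \eqref{Semi} and \eqref{Reduction}, Serre proves that the semisimple $kX$-module with the given Brauer character has a non-degenerate invariant form of type $\eta$. Such a form induces a non-degenerate alternating form on the multiplicity space of each simple module of type $-\eta$. So these multiplicities are even.

The last group of results is needed only for Theorem~\ref{Complement}. For an ideal $I$ of a ring $O$, let $\GL(m,O,I)$ be the kernel of $\GL(m,O)\to\GL(m,O/I)$. Let $E(m,I)$ be the group generated by the elementary matrices with off-diagonal entry in $I$, and let $E(m,O,I)$ be its normal closure in $E(m,O)$.

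\begin{theorem}\label{KnownArithmetic}
\leavevmode
\begin{enumerate}
\item\label{Elementary} \textup{(\cite{Vas69,Tit76}, see also \cite[Chapters 10 and 11]{JdR16})} Let $O$ be an order in a finite dimensional division algebra over $\Q$, let $I$ be an ideal of $O$ and let $m\ge3$. Then $E(m,O,I)$ contains the commutator subgroup of $\GL(m,O,I)$, and $E(m,O,I^2)\subseteq E(m,I)$.
\item\label{Approximation} \textup{(Strong Approximation, \cite[Theorem 7.12]{PR94})} Suppose that no simple component of $\Q G$ is a non-commutative division algebra. Then the group of units of reduced norm one in $\Z G$ is dense in the product, over all primes $\ell$, of the groups of units of reduced norm one in $\Z_\ell G$.
\end{enumerate}
\end{theorem}

\section{Modular representations of groups of units}\label{Modules}

In this section $G$ is an arbitrary finite group. We first need the partial augmentations of a unit of prime order $r$. When $r^2\nmid|G|$ the following statement is the main theorem of \cite{EM22}. We give a proof along the lines of \cite{Car84} which needs no hypothesis on $G$.

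\begin{lemma}\label{Prime}
Let $u\in\V(\Z G)$ have prime order $r$. Then there is $g_0\in G$ of order $r$ such that $\varepsilon_{g_0}(u)=1$ and $\varepsilon_g(u)=0$ for all $g\notin g_0^G$.
\end{lemma}

\begin{proof}
Let $R$ be the ring of $r$-adic integers, let $C=\GEN c$ have order $r$ and put $\Gamma=C\times G$. The rule $(c,g)\cdot m=umg^{-1}$ makes $M=RG$ an $R\Gamma$-lattice, whose character $\chi$ satisfies
\begin{equation}\label{DoubleAction}
\chi(c,g)=|C_G(g)|\,\varepsilon_g(u).
\end{equation}
Write $M=\bigoplus_iM_i$ with each $M_i$ indecomposable, and let $\chi_i$ be the character of $M_i$. Each $M_i$ is projective over $RG$. We claim that
\begin{equation}\label{Claim}
\text{if }\chi_i(c,g)\ne0\text{ and }\chi_i(c,h)\ne0,\text{ then $g_r$ and $h_r$ are conjugate in }G.
\end{equation}

Put $L=M_i$ and $E=\End_R(L)$, and consider the Tate cohomology ring $A^*=\widehat H^*(\Gamma,E)$. The ring $A^0$ is a quotient of the local ring $\End_{R\Gamma}(L)$. Let $t$ be the generator of $H^2(C,R)$ represented by
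\[
0\longrightarrow R\longrightarrow RC\xrightarrow{\,c-1\,}RC\longrightarrow R\longrightarrow0.
\]
We view classes of $H^*(C,R)$ and $H^*(G,R)$ as elements of $A^*$, by inflation to $\Gamma$ followed by the map induced by $R\to E$. The lattice $RC\otimes_RE$ is induced from the projective $RG$-lattice $E$, so it is projective over $R\Gamma$. Tensoring the above sequence with $E$, we see that multiplication by $t$ is bijective on $A^*$. Hence $t$ is a unit of $A^*$.

The Sylow $r$-subgroup of $\GEN{(c,g)}$ is $D=\GEN{(c,g_r)}$. Characters of projective lattices vanish on $r$-singular elements, so $L$ is not projective over $RD$. Equivalently, $\widehat H^0(D,E)\ne0$. By the Jordan normal form modulo $r$, a lattice for a cyclic $r$-group is projective as soon as it is projective for the subgroup of order $r$. Therefore the subgroup of order $r$ of $D$ is not contained in $G$. This means that $g_r^r=1$, and so we have a homomorphism $\iota_g\colon C\to G$ with $c\mapsto g_r$. In the same way we get $\iota_h$.

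Let $m\ge1$ and $x\in H^{2m}(G,R)$. The group $H^{2m}(C,R)$ has order $r$ and is generated by $t^m$, so $\iota_g^*(x)=at^m$ and $\iota_h^*(x)=bt^m$ for some integers $a$ and $b$. The first equality says that $x$ and $at^m$ have the same restriction to $D$. Thus $xt^{-m}-a$ lies in the kernel of the unital ring homomorphism $A^0\to\widehat H^0(D,E)$, whose target is non-zero. So $xt^{-m}-a$ is not a unit of $A^0$, and likewise $xt^{-m}-b$ is not. As $A^0$ is local, $a-b$ is not a unit, that is, $a\equiv b\bmod r$. We have shown that $\iota_g^*$ and $\iota_h^*$ agree in all even degrees.

Apply this to the Chern classes of a complex representation of $G$. Let $\lambda$ be the linear character of $C$ with first Chern class $t$, and let $m_j$ be the multiplicity of $\lambda^j$ in the pullback of the representation along $\iota_g$. Modulo $r$, the total Chern class of this pullback is
\[
\prod_{j=1}^{r-1}(1+jt)^{m_j}\in\F_r[t].
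\]
It determines $m_1,\dots,m_{r-1}$ by unique factorization, and then the degree determines $m_0$. Hence every character of $G$ takes the same value at $g_r$ and $h_r$. This proves \eqref{Claim}.

For a conjugacy class $K$ of $r$-elements of $G$ put
\[
s_i(K)=\frac1{|G|}\sum_{g\in G,\ g_r\in K}\chi_i(c,g).
\]
By \eqref{Claim}, for each $i$ there is at most one $K$ with $s_i(K)\ne0$. Moreover $\sum_Ks_i(K)$ is the trace of $c$ on the fixed points $M_i^G$. Now $M^G$ has rank one and $c$ acts trivially on it, because $u$ has augmentation $1$. So this trace is $1$ for one index $i$ and $0$ for all others. Consequently $\sum_is_i(K)$ is $1$ for one class $K$ and $0$ for all others. By \eqref{DoubleAction} and Theorem~\ref{Known}.\eqref{Orders}, $\sum_is_i(K)$ is the partial augmentation of $u$ at $K$, and the remaining partial augmentations vanish. Finally, the distinguished class consists of elements of order $r$ by Theorem~\ref{Known}.\eqref{BH} and \eqref{Orders}.
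\end{proof}

For the rest of the section we fix the following data:
\begin{itemize}
\item a finite subfield $F$ of $k$;
\item an $FG$-module $U$ of finite dimension, with representation $\rho$ and Brauer character $\varphi$;
\item a finite subgroup $H$ of $\V(\Z G)$.
\end{itemize}
Let $W$ be the direct sum of the composition factors of $U$ as an $FH$-module, counted with multiplicities. Its Brauer character is $\varphi_H$, and each element of $H$ has the same characteristic polynomial on $U$ and on $W$.

\begin{proposition}\label{Kernel}
If $G$ acts faithfully on $U$, then the kernel of $H$ on $W$ is $O_p(H)$.
\end{proposition}

\begin{proof}
The kernel contains $O_p(H)$ because $W$ is semisimple. Suppose that it contains an element $u$ of prime order $r\ne p$, and take $g_0$ as in Lemma~\ref{Prime}. By Theorem~\ref{Known}.\eqref{Brauer},
\[
\varphi(g_0)=\varphi_H(u)=\dim_FU.
\]
As $g_0$ is $p$-regular this forces $\rho(g_0)=1$, a contradiction. So the kernel is a normal $p$-subgroup.
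\end{proof}

\begin{proposition}\label{Determinant}
For every $u\in H$ we have $\det\rho(u)\in\det\rho(G)$.
\end{proposition}

\begin{proof}
The $p$-part of $u$ has determinant $1$, so we may assume that $u$ is $p$-regular. Let $\widetilde\varphi$ be as in Theorem~\ref{KnownForms}.\eqref{Lift} and put $\delta=\det\widetilde\varphi$. If $v$ is any $p$-regular torsion element of $\V(\Z G)$, then $\widetilde\varphi_{\GEN v}=\varphi_{\GEN v}$ by Theorem~\ref{Known}.\eqref{Brauer}. Hence $\delta(v)$ is the complex root of unity corresponding to $\det\rho(v)$.

By Theorem~\ref{Known}.\eqref{Wall} there is $g\in G$ with $\delta(u)=\delta(g)$. This root of unity has order coprime with $p$, so it equals $\delta(g_{p'})$. Taking $v=u$ and $v=g_{p'}$ gives $\det\rho(u)=\det\rho(g_{p'})$.
\end{proof}

Next we show that the type of a form is inherited by $H$. We do this first for Brauer characters.

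\begin{lemma}\label{Type}
If $p$ is odd and $\varphi\in B^\eta(G)$, then $\varphi_H\in B^\eta(H)$.
\end{lemma}

\begin{proof}
The virtual character $\widetilde\varphi$ is real valued. So we can write
\[
\widetilde\varphi=\alpha+\beta+\gamma+\overline\gamma,
\]
where $\gamma$ is a virtual character, and $\alpha$ and $\beta$ are integral combinations of irreducible characters with Frobenius--Schur indicator $\eta$ and $-\eta$ respectively. By Theorem~\ref{KnownForms}.\eqref{Reduction} we have $\alpha^\circ\in B^\eta(G)$ and $\beta^\circ\in B^{-\eta}(G)$. But also
\[
\beta^\circ=\varphi-\alpha^\circ-\gamma^\circ-\overline{\gamma^\circ}\in B^\eta(G).
\]
By \eqref{Hyperbolic} it follows that $\varphi=\alpha^\circ+\psi+\overline\psi$ for a virtual Brauer character $\psi$ of $G$. Partial augmentations are integers, so Theorem~\ref{Known}.\eqref{Brauer} gives
\begin{equation}\label{Restricted}
\varphi_H=(\alpha_H)^\circ+\psi_H+\overline{\psi_H}.
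\end{equation}

Let $\chi$ be an irreducible character of $G$ with indicator $\eta$. If $\eta=+$, then $\chi$ is afforded by a linear action of $G$ on a real vector space. If $\eta=-$, it is afforded by a linear action on a vector space over the real quaternions. In either case all of $\Z G$ acts linearly on the same space. So $\chi_H$ is the character of a real, respectively quaternionic, representation of the finite group $H$. The corresponding complex representation has a non-degenerate $H$-invariant form of type $\eta$ \cite[Section 13.2]{Ser77}. Therefore $(\alpha_H)^\circ\in B^\eta(H)$ by Theorem~\ref{KnownForms}.\eqref{Reduction}, and the lemma follows from \eqref{Restricted} and \eqref{Hyperbolic}.
\end{proof}

\begin{proposition}\label{Forms}
Suppose that $U$ has a non-degenerate $G$-invariant form which is Hermitian, or alternating, or symmetric with $p$ odd. Then $W$ has a non-degenerate $H$-invariant form of the same kind.
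\end{proposition}

\begin{proof}
Call a form on an $FH$-module \emph{admissible} if it is $H$-invariant and of the given kind. In the bilinear cases let $S^\dagger$ be the dual of a module $S$, and let $\sigma$ be complex conjugation. In the Hermitian case write $|F|=q^2$. Then let $S^\dagger$ be the dual twisted by $\lambda\mapsto\lambda^q$, and let $\sigma$ be the automorphism $\zeta\mapsto\zeta^{-q}$ of the field generated by the roots of unity of order coprime with $p$. In all cases, passing from $S$ to $S^\dagger$ applies $\sigma$ to the values of the Brauer character.

Since $U\cong U^\dagger$ as $FG$-modules, $\sigma$ fixes the values of $\varphi$. By Theorem~\ref{Known}.\eqref{Brauer} it fixes those of $\varphi_H$. As $W$ is semisimple, $W\cong W^\dagger$. Every module $S\oplus S^\dagger$ has a non-degenerate admissible form, namely the hyperbolic one. Also, a non-zero admissible form on a simple module is non-degenerate. So it suffices to prove the following: if a simple $FH$-module $S\cong S^\dagger$ has no non-zero admissible form, then its multiplicity in $W$ is even.

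\underline{The Hermitian case.} Let $b$ be a non-zero invariant sesquilinear form on $S$ and put $b^*(x,y)=b(y,x)^q$. Choose $\lambda\in F$ with $\lambda^q\ne\lambda$. The forms $b+b^*$ and $\lambda b+\lambda^qb^*$ are admissible, and they are not both zero. So no such $S$ exists.

\underline{The alternating case with $p=2$.} Let $b$ be a non-zero invariant bilinear form on $S$. The form $b(x,y)+b(y,x)$ is admissible, hence zero, so $b$ is symmetric. Then $x\mapsto b(x,x)$ is an $H$-invariant semilinear map from $S$ to $F$. It is non-zero because $b$ is not admissible, and therefore it is injective. It follows that $S$ is the trivial module. Thus all other self-dual simple modules have even dimension, while those which are not self-dual occur in $W$ in dual pairs. Since $\dim W=\dim U$ is even, so is the multiplicity of $S$.

\underline{The bilinear cases with $p$ odd.} Let $\eta$ be the type of the given form. Since $F$ is finite, $k\otimes_FS$ is a direct sum of pairwise non-isomorphic simple $kH$-modules. If $S_1$ is one of them, then the multiplicity of $S$ in $W$ equals that of $S_1$ in $k\otimes_FW$. Admissible forms are defined by linear equations, so $k\otimes_FS$ has no non-zero invariant form of type $\eta$. If $S_1$ were not self-dual, the direct summand $S_1\oplus S_1^*$ would provide one. So $S_1$ is self-dual and has type $-\eta$. By Theorem~\ref{KnownForms}.\eqref{Semi} and Lemma~\ref{Type} we have $\varphi_H\in B^\eta(H)$. Hence the multiplicity of $S_1$ is even.
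\end{proof}

\section{Proof of Theorem~\ref{Main}}\label{ProofMain}

Let $U$ be the natural module of $G$. It has dimension $n$ over $F=\F_q$, or over $F=\F_{q^2}$ in the unitary case. Let $\widehat G$ be $\GL(n,q)$, $\GU(n,q)$, $\Sp(n,q)$ or $\mathrm O(n,q)$, according to the four cases of the theorem. In each case $G$ contains all elements of $\widehat G$ of determinant $1$, so
\begin{equation}\label{DetDescription}
G=\{x\in\widehat G:\det x\in\det G\}.
\end{equation}

Let $H$ be a finite subgroup of $\V(\Z G)$ and define $W$ as in Section~\ref{Modules}. In the last three cases, Proposition~\ref{Forms} gives a non-degenerate $H$-invariant form on $W$ of the same kind as the form on $U$. Over a finite field, non-degenerate Hermitian forms of a given dimension are all isometric, and so are non-degenerate alternating forms. For $n$ and $q$ odd, two non-degenerate symmetric forms of dimension $n$ become isometric after multiplying one of them by a scalar.

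Hence in all four cases a suitable linear identification of $W$ with $U$ turns the action of $H$ on $W$ into a homomorphism $f\colon H\to\widehat G$. Its kernel is $O_p(H)$ by Proposition~\ref{Kernel}. For $h\in H$, the matrices $f(h)$ and $\rho(h)$ have the same characteristic polynomial, so $\det f(h)\in\det G$ by Proposition~\ref{Determinant}. Now \eqref{DetDescription} gives $f(H)\le G$, and the theorem is proved. \qed

\medskip

Corollary~\ref{Cor} follows at once, because $G$ contains a subgroup of order $p$. The theorem also applies to the subgroup $\Omega(n,q)$ of index $2$ in $\SO(n,q)$, for $n$ and $q$ odd: if a finite subgroup $H$ of $\V(\Z\Omega(n,q))$ has no subgroup of index $2$, then the embedding of $H/O_p(H)$ in $\SO(n,q)$ has image in $\Omega(n,q)$.

\section{Proof of Theorem~\ref{Complement}}\label{ProofComplement}

Write $\V=\V(\Z G)$. A normal complement of $G$ is the same as the kernel of a homomorphism $\pi\colon\V\to G$ which is the identity on $G$.

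If $G=\SL(n,q)$ with $\gcd(n,q-1)=1$, then $\GL(n,q)=G\times\F_q^\times$. The natural representation $\V\to\GL(n,q)$, followed by the projection on $G$, is such a homomorphism.

Conversely, let $G$ be non-abelian simple and suppose that $\pi$ is given, with kernel $N$. Write
\[
\Q G=\Q\oplus\bigoplus_iM_{m_i}(D_i),
\]
where the $D_i$ are division algebras and the first summand belongs to the trivial character. The group $G$ embeds in each $\GL(m_i,D_i)$. It contains a Klein four-group, by the theorems of Feit--Thompson, Burnside and Brauer--Suzuki. Commuting involutions are simultaneously diagonalizable with entries $\pm1$. So $\GL(1,D_i)$ has no four-subgroup, and every four-subgroup of $\GL(2,D_i)$ contains the central element $-1$. Therefore $m_i\ge3$ for all $i$.

\underline{The group $N$ contains a congruence subgroup.} Choose orders $O_i$ in $D_i$ and put $\Lambda=\bigoplus_iM_{m_i}(O_i)$. Let $\Delta$ be the augmentation ideal of $\Z G$, and take a positive integer $s$ with $s\Lambda\subseteq\Delta$ and $s\Delta\subseteq\Lambda$. Put
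\[
d=s|G|,\qquad e=sd^2,\qquad \V(e)=\V\cap(1+e\Z G).
\]
We regard $\prod_i\GL(m_i,D_i)$ as the group of units of augmentation $1$ of $\Q G$. Since $\V(e)\subseteq1+e\Delta\subseteq1+d^2\Lambda$, we have $\V(e)\le\prod_i\GL(m_i,O_i,d^2O_i)$. By Theorem~\ref{KnownArithmetic}.\eqref{Elementary}, the commutator subgroup of $\V(e)$ lies in $\prod_iE(m_i,dO_i)$.

An elementary matrix with off-diagonal entry in $dO_i$ is the $|G|$-th power of one with entry in $sO_i$, and the latter belongs to $\V$. Hence $\prod_iE(m_i,dO_i)\le N$. So $\pi(\V(e))$ is an abelian normal subgroup of $G$, and $\V(e)\le N$.

\underline{The map $\pi$ factors through one simple module.} Let $Y$ be the unit group of the finite ring $(\Z/e\Z)G$. We have just seen that $\pi$ factors through the image $\overline\V$ of $\V$ in $Y$. Elements of $Y$ lift to units of $\prod_{\ell\mid e}\Z_\ell G$, and commutators have reduced norm one. By Theorem~\ref{KnownArithmetic}.\eqref{Approximation}, $\overline\V$ therefore contains the commutator subgroup of $Y$.

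Modulo its radical, $(\Z/e\Z)G$ is a product of matrix rings $M_{n_j}(\F_{q_j})$. Keep only the indices $j$ for which $T_j=\PSL(n_j,q_j)$ is non-abelian simple. The resulting homomorphism
\[
\overline\V\longrightarrow\prod_j\PGL(n_j,q_j)
\]
has solvable kernel, and its image $X$ contains $\prod_jT_j$ with abelian quotient. So $\pi$ induces a surjection $X\to G$, which is non-trivial on some $T_j$. As $T_j$ is simple and normal in $X$, it is mapped isomorphically onto $G$. The kernel of the projection $X\to\PGL(n_j,q_j)$ centralizes $T_j$, so its image in $G$ is trivial.

Put $n=n_j$ and $q=q_j$, and let $\rho\colon\Z G\to M_n(\F_q)$ be the corresponding surjective ring homomorphism. We have shown that $\pi$ factors through the map $\V\to\PGL(n,q)$ induced by $\rho$. In particular this map is injective on $G$. The perfect group $\rho(G)$ lies in $\SL(n,q)$, and it maps onto $\PSL(n,q)$ because $|G|=|T_j|$. Since $\SL(n,q)$ is perfect, $\rho(G)=\SL(n,q)$. Thus $G\cong\SL(n,q)$, and $\gcd(n,q-1)=1$ because $G$ has trivial centre.

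The pair $(n,q)$ is determined by $G$. Indeed, the only isomorphisms between different simple groups $\PSL(n,q)$ are $\PSL(2,4)\cong\PSL(2,5)$ and $\PSL(3,2)\cong\PSL(2,7)$ \cite{Art55}, and neither $\SL(2,5)$ nor $\SL(2,7)$ is simple.

\underline{Torsion in $N$.} Now $\PGL(n,q)=T_j$, so $N$ consists of the $u\in\V$ for which $\rho(u)$ is scalar. If such a $u$ has finite order, then $\det\rho(u)=1$ by Proposition~\ref{Determinant}, and hence $\rho(u)=1$. By Proposition~\ref{Kernel}, applied to $\GEN u$, the unit $u$ is a $p$-element.

Finally let $p=2$. Take an involution $g\in G$ and put $a=\rho(1+g)=\rho(1-g)$. There is a matrix $y$ with $aya=a$, and there is $x\in\Z G$ with $\rho(x)=y$. Put
\[
z=(1-g)x(1+g)\quad\text{and}\quad u=g+z.
\]
From $gz=-z$, $zg=z$ and $z^2=0$ we get $u^2=1$. The partial augmentations of $z$ are those of $x(1+g)(1-g)=0$, so $u$ has augmentation $1$ and $u\ne1$. Moreover $\rho(u)=(1+a)+aya=1$. Thus $u$ is an involution in $N$. \qed

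\medskip

The involution just constructed shows that $O_p(H)$ may act trivially on the natural module itself, and not only on its semisimplification. We finish with a family of groups in which this does not happen.

\begin{proposition}\label{GL2}
Let $p\ge5$ be a prime and let $G=\GL(2,p)$. Then the kernel of the natural representation $\rho\colon\V(\Z G)\to G$ is a torsion-free normal complement of $G$. In particular, every finite subgroup of $\V(\Z G)$ is isomorphic to a subgroup of $G$.
\end{proposition}

\begin{proof}
By Proposition~\ref{Kernel} it suffices to show that $\rho(u)\ne1$ for every unit $u$ of order $p$.

Let $U$ be the natural module and consider $U\oplus(\det^2\otimes\operatorname{Sym}^{p-4}U)$. Take a $p$-regular element of $G$ whose eigenvalues correspond to the complex roots of unity $a$ and $b$. If $a=b$, the Brauer character of this module has value $(p-1)a$. Otherwise the value is
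\[
a+b+(ab)^2\,\frac{a^{p-3}-b^{p-3}}{a-b}=
\begin{cases}
0,&\text{if }a^p=a\text{ and }b^p=b;\\
-a^{2-p}-b^{2-p},&\text{if }a^p=b\text{ and }b^p=a.
\end{cases}
\]
These are the values on $p$-regular elements of the cuspidal character $\chi$ of degree $p-1$ associated with the character $z\mapsto z^{2-p}$ of $\F_{p^2}^\times$ \cite[Section 5.2]{FH91}. So $U$ is a composition factor of the reduction of $\chi$. The character $\chi$ has value $-1$ on the elements of order $p$, and hence $\chi(u)=-1$ by Lemma~\ref{Prime}.

Let $R$ be the ring of Witt vectors of $k$. Its field of fractions contains the values of $\chi$ and has trivial Brauer group, so $\chi$ is afforded by an $RG$-lattice $L$. The $p$-th cyclotomic polynomial is irreducible over this field. As $L$ has rank $p-1$ and $u$ has trace $-1$, that polynomial is the characteristic polynomial of $u$ on $L$. So $L$ is free of rank one over the discrete valuation ring $R[\zeta_p]$, with $u$ acting as $\zeta_p$. It follows that $u$ acts on $L/pL$ as a single Jordan block. Therefore it acts non-trivially on every two-dimensional subquotient of $L/pL$, and in particular on $k\otimes U$.
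\end{proof}

\end{document}
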